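# A short proof of the Hiai–Sano theorem, with the optimal matrix orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai and Sano related matrix convexity of a $C^1$ function $f$ on $(0,\infty)$ to conditional definiteness of the Loewner matrices of $f$ and $tf(t)$. We prove their theorem using only the spectral theorem and one-variable calculus. The proof replaces their orders $2n+1,\ 4n+1,\ n+1,\ 2n+1$ by $n,\ n+1,\ n,\ n+1$. Rational examples show that the new orders are optimal, which answers a question of Hiai and Sano.

## 1. Introduction

Throughout, $f$ is a real $C^1$ function on $(0,\infty)$, and $g(t)=tf(t)$. Put
$$f[s,t]=\frac{f(s)-f(t)}{s-t}\quad(s\ne t),\qquad f[t,t]=f'(t).$$
The *Loewner matrix* of order $n$ at the nodes $t_1,\dots,t_n>0$, not necessarily distinct, is $L_f=\big(f[t_i,t_j]\big)_{i,j=1}^n$. A real symmetric matrix $L$ is *conditionally positive definite* (c.p.d.) if $x^TLx\ge0$ whenever $\sum x_i=0$. It is *conditionally negative definite* (c.n.d.) if $-L$ is c.p.d. Here $x$ is real; testing with complex vectors gives the same notions. The function $f$ is *$n$-convex* if
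$$f(\lambda B_1+(1-\lambda)B_2)\le\lambda f(B_1)+(1-\lambda)f(B_2)$$
for all positive definite complex $n\times n$ matrices $B_1,B_2$ and all $0<\lambda<1$.

Consider the following conditions.

- **(a)$_n$** $f$ is $n$-convex.
- **(b)$_n$** $\liminf_{t\to\infty}f(t)/t>-\infty$, and every $L_f$ of order $n$ is c.n.d.
- **(c)$_n$** $\limsup_{t\searrow0}tf(t)\ge0$, and every $L_g$ of order $n$ is c.p.d.

The main theorem of Hiai and Sano [HS, Theorem 2.1] states that
$$(a)_{2n+1}\Rightarrow(b)_n,\qquad(b)_{4n+1}\Rightarrow(a)_n,\qquad(a)_{n+1}\Rightarrow(c)_n,\qquad(c)_{2n+1}\Rightarrow(a)_n.$$
Each condition implies the same condition at all lower orders, so the following result contains theirs.

**Theorem 1.** *For every $n\ge1$,*
$$(b)_{n+1}\Rightarrow(a)_n\Rightarrow(b)_n\qquad\text{and}\qquad(c)_{n+1}\Rightarrow(a)_n\Rightarrow(c)_n.$$
*In the first implication, the growth condition may be weakened to $\limsup_{t\to\infty}f(t)/t^2\ge0$.*

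**Theorem 2.** *For every $n\ge1$, none of these four implications can be reversed.*

Hiai and Sano asked for the least orders $\nu(n)$ and $\pi(n)$ at which (b) and (c), respectively, imply (a)$_n$. They showed that $\nu(1)=\pi(1)=2$, $3\le\nu(2)\le9$ and $3\le\pi(2)\le5$. Theorems 1 and 2 give $\nu(n)=\pi(n)=n+1$.

### Previous work

The theorem of Hiai and Sano refines results on operator convexity by Bhatia and Sano [BS] and Uchiyama [Uc]. Its proof runs through five lemmas on nine auxiliary conditions, which involve transforms such as $f(t)/t$ and $t^2/f(t)$. These lemmas rest on Löwner's criterion [Lö], the dilation arguments of Hansen and Pedersen [HP], and a theorem of Osaka and Tomiyama [OT1]. The subject is also treated in Simon's monograph [Si], which I have not been able to consult for comparison.

Two later developments are close to our argument. Both concern the *Kraus matrix* of second divided differences $\big(f[t_i,t_j,s]\big)_{i,j}$.

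- Kraus [Kr] proved, for $n\ge2$, that $f$ is $n$-convex if and only if it is $C^2$ and these matrices are positive semidefinite whenever $s$ is a node. Heinävaara showed that $s$ may be arbitrary. His first proof [He1] uses integral representations by Hankel matrices, and his second [He2] uses divided differences of order $2n$. Both rely on Kraus's theorem. Our Lemma 3 is a form of this criterion.
- Osaka and Tomiyama [OT2, §5], using [Do, Chapter XV], observed that conditional definiteness of Loewner matrices makes the Kraus matrix monotone in $s$. This is the idea of our Lemma 4. They also used the product rule (7) below and the limit $s\to0$.

### What is new

The main simplification is a direct proof of Lemma 3 from one exact identity and one small rotation. It uses no second derivatives and no regularity theory. The four implications then follow by letting $s$ tend to $0$ or $\infty$. No matrix monotone functions, Jensen inequalities or dilations are needed, and none of the results cited above is assumed. To my knowledge, the orders in Theorem 1 and their optimality are also new.

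Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 are supplements.

## 2. Two lemmas

Fix nodes $t_1,\dots,t_n$. Let
$$\ell_{ij}(s)=f(t_i)+(s-t_i)f[t_i,t_j]$$
be the secant line of $f$ through $t_i$ and $t_j$, or the tangent line if $t_i=t_j$. Define real symmetric matrices by
$$M_f(s)_{ij}=f(s)-\ell_{ij}(s),\qquad K_f(s)_{ij}=\frac{f(s)-\ell_{ij}(s)}{(s-t_i)(s-t_j)}.$$
The first is defined and continuous for all $s>0$. The second is the Kraus matrix. It is defined when $s$ is not a node, and is then congruent to $M_f(s)$.

Write $e_1,\dots,e_n$ for the standard basis and $\circ$ for the entrywise product of matrices or vectors. Since $\ell_{ik}(t_k)=f(t_k)$, we have
$$M_f(t_k)e_k=0.\tag{1}$$

**Lemma 3.** *The function $f$ is $n$-convex if and only if $M_f(s)\ge0$ for all $s,t_1,\dots,t_n>0$.*

*Proof.* Let $A=\operatorname{diag}(t_1,\dots,t_n)$. Let $B=\sum_ks_ku_ku_k^*$, where $s_k>0$ and $u_1,\dots,u_n$ is an orthonormal basis. Then
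$$f(B)-f(A)-L_f\circ(B-A)=\sum_kM_f(s_k)\circ u_ku_k^*.\tag{2}$$
Indeed, the $(i,j)$ entry on the right is
$$\sum_k\big(f(s_k)-f(t_i)-(s_k-t_i)f[t_i,t_j]\big)(u_ku_k^*)_{ij}=f(B)_{ij}-f(t_i)\delta_{ij}-f[t_i,t_j](B_{ij}-t_i\delta_{ij}).$$
Note also that, for any matrix $M$ and vectors $u,w$,
$$w^*(M\circ uu^*)w=(\bar u\circ w)^*M(\bar u\circ w).\tag{3}$$

*Sufficiency.* If every $M_f(s)\ge0$, then (2) and (3) give
$$f(B)\ge f(A)+L_f\circ(B-A)\qquad\text{for all }B>0.\tag{4}$$
Given $B_1,B_2,\lambda$, work in an orthonormal basis in which $A=\lambda B_1+(1-\lambda)B_2$ is diagonal. Average (4) for $B_1$ and $B_2$ with weights $\lambda$ and $1-\lambda$. The linear terms cancel, leaving the convexity inequality.

*Necessity.* Let $f$ be $n$-convex. We first show that (4) holds. Put $H=B-A$ and $f_i=f[t_i,\cdot\,]$. Since $f(t)-f(t_i)=(t-t_i)f_i(t)$, the $i$th row of $f(A+\tau H)-f(A)$ equals the $i$th row of $\tau Hf_i(A+\tau H)$. As $f_i$ is continuous, $f_i(A+\tau H)\to f_i(A)$ when $\tau\to0$. This gives the Daleckii–Krein formula
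$$\lim_{\tau\searrow0}\frac{f(A+\tau H)-f(A)}{\tau}=L_f\circ H.\tag{5}$$
By convexity, the quotient is at most $f(B)-f(A)$ for $0<\tau<1$. Hence (4) holds.

Now take $s_1=s$ and $s_k=t_k$ for $k\ge2$. By (2)–(4), every real orthonormal basis $(u_k)$ and every real vector $w$ satisfy
$$(u_1\circ w)^TM_f(s)(u_1\circ w)+\sum_{k\ge2}(u_k\circ w)^TM_f(t_k)(u_k\circ w)\ge0.\tag{6}$$
Let $X$ be the skew-symmetric matrix with $Xe_1=e_2+\dots+e_n$ and $Xe_k=-e_1$ for $k\ge2$. Given $x\in\mathbb R^n$, choose
$$u_k=\exp(\varepsilon X)e_k=e_k+\varepsilon Xe_k+O(\varepsilon^2),\qquad w=(x_1,\ x_2/\varepsilon,\ \dots,\ x_n/\varepsilon)^T.$$
Then
$$u_1\circ w=x+O(\varepsilon),\qquad u_k\circ w=\varepsilon^{-1}x_ke_k+O(\varepsilon)\quad(k\ge2).$$
By (1) and symmetry, each term with $k\ge2$ in (6) is $O(\varepsilon^2)$. Letting $\varepsilon\to0$ gives $x^TM_f(s)x\ge0$. ∎

**Lemma 4.** *Suppose that every $L_f$ of order $n+1$ is c.n.d. Then, for any $n$ nodes, $K_f(s)\ge K_f(r)$ whenever $0<s<r$ and neither $s$ nor $r$ is a node.*

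*Proof.* We have
$$K_f(s)_{ij}=\frac{f[t_i,s]-f[t_i,t_j]}{s-t_j}=\frac{f[t_j,s]-f[t_i,t_j]}{s-t_i},\qquad \frac{d}{ds}f[t_i,s]=\frac{f'(s)-f[t_i,s]}{s-t_i}.$$
Hence, away from the nodes,
$$K_f'(s)_{ij}=\frac{f[t_i,t_j]-f[t_i,s]-f[t_j,s]+f'(s)}{(s-t_i)(s-t_j)}.$$
Given $x\in\mathbb R^n$, put $y_i=x_i/(s-t_i)$ for $i\le n$, and $y_{n+1}=-(y_1+\dots+y_n)$. Then
$$x^TK_f'(s)x=y^TL_f(t_1,\dots,t_n,s)\,y\le0.$$
If $f$ is $C^2$, Taylor's theorem shows that $K_f$ extends continuously across the nodes, and the lemma follows.

In general, apply this case to the $C^2$ function $f_\varepsilon(t)=\varepsilon^{-1}\int_0^\varepsilon f(t+v)\,dv$. Its Loewner matrices are averages of those of $f$, so it satisfies the hypothesis. As $\varepsilon\searrow0$, we have $f_\varepsilon\to f$ and $f_\varepsilon'\to f'$ pointwise. Thus $K_{f_\varepsilon}\to K_f$ at $s$ and at $r$. ∎

## 3. Proof of Theorem 1

We use the product rule $g[t_i,t_j]=t_if[t_i,t_j]+f(t_j)=t_jf[t_i,t_j]+f(t_i)$.

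**(a)$_n$ implies (b)$_n$ and (c)$_n$.** Both boundary conditions follow from the scalar inequality $f(t)\ge f(1)+f'(1)(t-1)$. By the product rule,
$$M_f(s)_{ij}=g[t_i,t_j]-sf[t_i,t_j]+f(s)-f(t_i)-f(t_j).$$
If $\sum x_i=0$, the last three terms contribute nothing to $x^TM_f(s)x$. Lemma 3 therefore gives
$$x^TL_gx-s\,x^TL_fx\ge0\qquad\text{for all }s>0.$$
Letting $s\to\infty$ gives $x^TL_fx\le0$. Letting $s\searrow0$ gives $x^TL_gx\ge0$.

**Each of (b)$_{n+1}$ and (c)$_{n+1}$ implies (a)$_n$.** Fix $n$ nodes, a vector $x\in\mathbb R^n$, and $s>0$ not a node. By Lemma 3 and the continuity of $M_f$, it suffices to show that $\varphi(s)\ge0$, where
$$\varphi(r)=x^TK_f(r)x=f(r)\Big(\sum_i\frac{x_i}{r-t_i}\Big)^2-\sum_{i,j}\frac{x_ix_j\,\ell_{ij}(r)}{(r-t_i)(r-t_j)}.$$
Since each $\ell_{ij}$ is affine, the double sum is $O(1/r)$ as $r\to\infty$ and is bounded as $r\searrow0$.

Assume (b)$_{n+1}$. Its growth condition implies $\limsup_{r\to\infty}f(r)/r^2\ge0$, which is all we use of it. For large $r$, the first term of $\varphi(r)$ is $f(r)/r^2$ times a bounded nonnegative factor. By Lemma 4,
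$$\varphi(s)\ge\limsup_{r\to\infty}\varphi(r)\ge0.$$

Assume (c)$_{n+1}$. The product rule gives $M_g(r)_{ij}=rM_f(r)_{ij}+(r-t_i)(r-t_j)f[t_i,t_j]$, that is,
$$K_g(r)=rK_f(r)+L_f.\tag{7}$$
So Lemma 4, applied to $-g$, shows that $r\varphi(r)$ is nondecreasing. For small $r$, the first term of $r\varphi(r)$ is $rf(r)$ times a bounded nonnegative factor, and the second is $O(r)$. Hence
$$s\varphi(s)\ge\limsup_{r\searrow0}r\varphi(r)\ge0.$$
This proves Theorem 1. ∎

## 4. Optimality: proof of Theorem 2

We use a sum of simple fractions with one small negative coefficient. Kian [Ki] uses functions of this kind to separate other classes of fixed order. Put
$$F(t)=\sum_{k=1}^{n-1}\frac1{t+k}-\frac{\delta}{t+n},$$
where $\delta>0$ is chosen below. Being bounded, $F$ satisfies both boundary conditions.

Given $n$ nodes and $x\in\mathbb R^n$, write
$$R(z)=\sum_i\frac{x_i}{z+t_i}=\frac{q(z)}{p(z)},\qquad p(z)=\prod_i(z+t_i),\qquad\sigma=\sum_ix_i.$$
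For $h(t)=1/(t+k)$ with $k\ge0$, direct computation gives
$$x^TL_hx=-R(k)^2,\qquad x^TL_{th(t)}x=kR(k)^2,\qquad x^TK_h(s)x=\frac{R(k)^2}{s+k}.\tag{8}$$
Also $x^TK_{t^2}(s)x=\sigma^2$.

The polynomial $q$ has degree at most $n-1$, and its coefficient of $z^{n-1}$ is $\sigma$. By interpolation, $q(n)$ is a linear combination of $\sigma,q(1),\dots,q(n-1)$, and also of $q(0),\dots,q(n-1)$, with coefficients depending only on $n$. Moreover, $p(n)\ge1$ and $p(n)\ge p(k)>0$ for $0\le k\le n$. The Cauchy–Schwarz inequality thus gives a constant $C>0$, depending only on $n$, such that
$$R(n)^2\le C\Big(\sigma^2+\sum_{k=1}^{n-1}R(k)^2\Big),\qquad R(n)^2\le C\sum_{k=0}^{n-1}R(k)^2.\tag{9}$$
Take $\delta=1/(nC)$.

*Neither (b)$_n$ nor (c)$_n$ implies (a)$_n$.* If $\sigma=0$, then (8) and (9) give $x^TL_Fx\le0\le x^TL_{tF(t)}x$. So $F$ satisfies both (b)$_n$ and (c)$_n$. For distinct nodes, partial fractions provide an $x$ with $q(z)=\prod_{k=1}^{n-1}(z-k)$. For this $x$,
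$$x^TK_F(s)x=-\frac{\delta R(n)^2}{s+n}<0.$$
By Lemma 3, $F$ is not $n$-convex.

*Condition (a)$_n$ implies neither (b)$_{n+1}$ nor (c)$_{n+1}$.* The number $1/(s+n)$ is at most $1$, and at most $1/(s+k)$ for $0\le k<n$. Hence (8), (9) and Lemma 3 show that $F+t^2$ and $F+1/t$ are $n$-convex.

If $F+t^2$ satisfied (b)$_{n+1}$, so would $F$, because the quadratic form of $L_{t^2}=(t_i+t_j)$ vanishes on vectors with sum zero. If $F+1/t$ satisfied (c)$_{n+1}$, so would $F$, because $t\cdot(1/t)$ is constant. In either case Theorem 1 would make $F$ $n$-convex, a contradiction. ∎

## 5. The companion theorem for monotone functions

Theorem 1 also yields [HS, Theorem 2.6] with smaller orders. The conditions there are as follows, with all Loewner matrices of order $n$.

- **(a)$'_n$** $f$ is $n$-monotone: $0<A\le B$ implies $f(A)\le f(B)$ for $n\times n$ matrices.
- **(b)$'_n$** $\limsup_{t\to\infty}f(t)/t<\infty$, $\limsup_{t\to\infty}f(t)>-\infty$, and every $L_f$ is c.p.d.
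- **(c)$'_n$** $\liminf_{t\searrow0}tf(t)\le0$, $\limsup_{t\to\infty}f(t)>-\infty$, and every $L_g$ is c.n.d.
- **(d)$'_n$** $\liminf_{t\searrow0}tf(t)\le0$, $\limsup_{t\searrow0}t^2f(t)\ge0$, and every $L_{t^2f(t)}$ is c.p.d.

**Corollary 5.** *For every $n\ge1$:*

1. *each of (b)$'_{n+1}$ and (c)$'_{n+1}$ implies (a)$'_n$;*
2. *(c)$'_{n+1}$ implies (d)$'_n$, and (d)$'_{n+1}$ implies (c)$'_n$;*
3. *(a)$'_{n+1}$ implies (b)$'_{n+1}$, (d)$'_{n+1}$ and (c)$'_n$.*

*Proof.* (1) By Theorem 1, $-f$ is $n$-convex. Since $f$ is concave and does not tend to $-\infty$ at infinity, it is nondecreasing. For $0<A\le B$ and any vector $w$, the function $\tau\mapsto w^*f(A+\tau(B-A))w$ is then concave and bounded below on $[0,\infty)$. It is therefore nondecreasing, so $f(A)\le f(B)$.

(2) Under (c)$'_{n+1}$ we have $\limsup_{t\to\infty}g(t)/t^2\ge0$, so the first implication of Theorem 1 applies to $g$. Under (d)$'_{n+1}$, the function $g$ satisfies (c)$_{n+1}$. In both cases $g$ is $n$-convex, and so satisfies (b)$_n$ and (c)$_n$. This gives both claims.

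(3) Formula (5), with $H$ the all-ones matrix, shows that $L_f\ge0$ at order $n+1$. Hence
$$L_{t^2f(t)}=\big(t_it_jf[t_i,t_j]+g(t_i)+g(t_j)\big)_{i,j}$$
is c.p.d. Put $u=f-f(1)$. The $2\times2$ minors of $L_f$ give $(t-1)^{-2}\le f'(1)u'(t)/u(t)^2$ wherever $u(t)\ne0$. Integrate over $(t,\infty)$ if $u(t)>0$, and over $(0,t)$ if $u(t)<0$. This gives
$$0\le u(t)\le f'(1)(t-1)\quad(t>1),\qquad 0\ge u(t)\ge-f'(1)\frac{1-t}{t}\quad(t<1).$$
These bounds imply all the boundary conditions, so (b)$'_{n+1}$ and (d)$'_{n+1}$ hold. Part (2) then gives (c)$'_n$. ∎
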